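\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Dsl}{\nabla\!\!\!\!/\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\begin{document}

\title{Solution of the Covariant Ladder Schwinger-Dyson Equation at Weak Coupling in an Inhomogeneous Magnetic Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ladder Schwinger-Dyson equation of massless QED with a photon cutoff is solved at weak coupling, without an ansatz and without truncation to the lowest Landau level. The external magnetic field has a fixed direction. Its profile may be any smooth function with a positive lower bound, or any smooth periodic function with positive mean. We prove that chiral symmetry breaks for every sufficiently small coupling $\alpha$. A single coupling-independent operator equation determines the dynamical mass and the condensate, including their prefactors and spatial structure, with relative error $O(\sqrt\alpha)$.

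\bigskip
PACS number(s): 11.15.Tk, 11.30.Rd, 12.20.Ds
\end{abstract}
\maketitle

An external field can give mass to fermions that would otherwise stay massless. Chen, Zhang, Chen and Wang \cite{CZCW} put the ladder Schwinger-Dyson equation (SDE) in an arbitrary external gauge field into covariant form, and examined three trial solutions with chiral symmetry breaking (CSB). Two of them keep the zero-field critical coupling. The third, meant for strong fields, contains an undetermined function. Which propagator the equation actually selects was left open.

The sharpest ladder results concern a constant magnetic field $B$ (we absorb the charge into the external field). Gusynin, Miransky and Shovkovy \cite{GMS} projected on the lowest Landau level and found
\begin{equation}
m_{\rm dyn}=C_0\sqrt B\,\exp\Big[-\frac\pi2\sqrt{\frac{\pi}{2\alpha}}\,\Big]\label{GMS}
\end{equation}
with $C_0$ of order one; see also \cite{LNA}. Momentum dependence and higher Landau levels have been studied numerically \cite{num}. The extension to inhomogeneous fields was proposed in \cite{GMS} and again in the review \cite{MS}. The results known to us for such fields concern free planar fermions \cite{planar}, effective models and lattice QCD (see \cite{AT} and its references). The existence theorems for the ladder equation in \cite{exist} assume zero external field.

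Here we solve the full ladder equation at weak coupling for a large class of inhomogeneous magnetic fields. We prove that the exponential in (\ref{GMS}) is the same for all of them, and that $C_0\sqrt B$ is replaced by the solution of a logarithmic operator equation. Even for a constant field this goes beyond (\ref{GMS}), since it fixes $C_0$ and bounds the effect of all higher Landau levels.

We first show that positivity selects one covariant solution in any external field. This step adapts the argument of Helton, Rashidi Far and Speicher \cite{HRS} to an unbounded Dirac operator. We then state the main result, prove it in two subsections, and evaluate it in a third. Its momentum dependence, the sine of a logarithm, is familiar from color superconductivity, as is the effect of wave function renormalization on the prefactor \cite{CSC}.

\vspace*{0.5cm}
We work in Euclidean space with hermitian $\gamma_\mu$. For any smooth real $A_\mu$, the operator $\Dsl=\gamma_\mu(\partial_\mu-iA_\mu)$ is anti-self-adjoint on $L^2(\mathbb R^4;\mathbb C^4)$. With a bare mass $m$, the SDE of \cite{CZCW} reads
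\begin{equation}
S=(\Dsl+\Sigma)^{-1},\quad \Sigma=m+\eta(S),\quad
\eta(X)=4\pi\alpha\!\int\!\frac{d^4q}{(2\pi)^4}D_{\mu\nu}(q)\,\gamma_\mu e^{iqx}Xe^{-iqx}\gamma_\nu .\label{SDE}
\end{equation}
We take a covariant gauge $\xi\ge0$ and a fixed cutoff $\Lambda$,
\begin{equation}
D_{\mu\nu}(q)=D(q^2)\Big[\delta_{\mu\nu}+2c\,\frac{q_\mu q_\nu}{q^2}\Big],\qquad D(u)=\frac{e^{-u/\Lambda^2}}{u},\qquad c=\frac{\xi-1}2 .
\end{equation}
The matrix $D_{\mu\nu}$ is nonnegative and integrable, so $\eta$ is bounded and preserves positivity of operators. We write $X=\re X+i\,\im X$ with hermitian $\re X$ and $\im X$.

\medskip\noindent{\bf Theorem 1.} {\it For every $A_\mu$, $\alpha>0$ and $m>0$, Eq.~(\ref{SDE}) has exactly one bounded solution with $\re S\ge0$. It is gauge and Euclidean covariant. The iteration
\begin{equation}
\Sigma\mapsto\Sigma^{\rm new}=m+\eta[(\Dsl+\Sigma)^{-1}]\label{iter}
\end{equation}
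converges to it in norm from every bounded $\Sigma$ with $\re\Sigma\ge m$. If the solutions stay bounded as $m\to0$, each of their weak limit points solves (\ref{SDE}) with $m=0$.}

\medskip\noindent{\it Proof.} The Earle-Hamilton theorem \cite{EH} states that a holomorphic self-map of a bounded domain in a Banach space, whose image has positive distance from the boundary, has a unique fixed point, to which all orbits converge in norm. Take the domain $\inf{\rm spec}\,\re\Sigma>m/2$, $\|\Sigma\|<L$, with any $L>m+2\|\eta\|/m$. There $\|(\Dsl+\Sigma)^{-1}\|\le2/m$, and this inverse has nonnegative real part. Hence $\re\Sigma^{\rm new}\ge m$ and $\|\Sigma^{\rm new}\|\le m+2\|\eta\|/m$, and the theorem applies. Gauge and Euclidean transformations commute with $\eta$ and preserve $\re S\ge0$, so uniqueness implies covariance.

Now let $m_n\to0$ and $S_n\to S$ weakly, with $\|S_n\|$ bounded. Then $\|\Dsl S_n\|$ is bounded too. By ellipticity and Rellich's theorem, $S_n\psi\to S\psi$ in $L^2_{\rm loc}$ for each $\psi$. By dominated convergence the same holds for $\eta(S_n)\psi$. We can approximate $D_{\mu\nu}(q)$ in $L^1$ by functions with compactly supported Fourier transform, and for these $\eta(S_n)$ has a finite range independent of $n$. Therefore $\eta(S_n)\to\eta(S)$ strongly, and likewise for the adjoints. We may thus pass to the limit in $S_n(\Dsl+\Sigma_n)\psi=\psi$ and $S_n^\dagger(\Dsl+\Sigma_n)^\dagger\psi=\psi$. $\square$

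\medskip
From now on $A_3=A_4=0$, while $A_1,A_2$ depend only on $x=(x_1,x_2)$. Put $B(x)=\partial_1A_2-\partial_2A_1$ and $a=-i(\nabla_1+i\nabla_2)$. Our only assumption on the profile is
\begin{equation}
aa^\dagger\ge\delta^2>0 .\label{H}
\end{equation}
Since $aa^\dagger=a^\dagger a+2B$, it holds with $\delta^2=2\inf B$ if this number is positive. It also holds if $B=B_0+\partial^2\varphi$ with constant $B_0>0$ and bounded $\varphi$. Indeed, in a suitable gauge $a=e^{-\varphi}a_0e^{\varphi}$ as in \cite{AC}, which gives $\delta=\sqrt{2B_0}\,e^{\inf\varphi-\sup\varphi}$. This covers all smooth periodic fields with positive mean, including those that change sign.

We use units $\delta=1$. Constants $C$, and the operator norm bounds $O(\cdot)$, depend only on $\Lambda$ and $\xi$.

Let $P$ project on the zero modes $\ker a$. For a transverse momentum $q$ define
\begin{equation}
E_q=Pe^{iqx}P,\qquad \Phi_qX=E_qXE_q^\dagger .
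\end{equation}
We have $ae^{iqx}=e^{iqx}(a+q_1+iq_2)$. This shows $P\ne0$, since otherwise $(a+z)^{-1}$ would be a bounded nonconstant entire function of $z$. Together with $\|a\psi\|\ge\|(1-P)\psi\|$ it gives $\|(1-P)e^{iqx}P\|\le|q|$, and so
\begin{equation}
\|E_hE_q-E_{h+q}\|\le|h||q|,\qquad (1-q^2)P\le\Phi_qP\le P .\label{E}
\end{equation}
Call a bounded operator $X$ on $\ker a$ {\it regular} if $\|\Phi_qX-X\|/|q|$ is bounded. For regular $X$ set
\begin{equation}
\cL X=(\ln\Lambda^2-\gamma_E)X+\int\frac{d^2q}\pi\,D(q^2)\,(\Phi_qX-X),\label{L}
\end{equation}
where $\gamma_E$ is Euler's constant. The weak coupling limit of the SDE will be the zero mode equation
\begin{equation}
2\Delta\ln\Delta=\cL\Delta .\label{gap}
\end{equation}
It is gauge covariant and contains neither $\alpha$ nor $\xi$.

By Theorem 1, $S$ and $\Sigma$ are functions of the longitudinal momentum $p=(p_3,p_4)$, with values in the operators on $L^2(\mathbb R^2;\mathbb C^4)$. We also write $p$ for the length of this vector and $\hat p$ for its direction. The mass operator of the zero modes is $N(p)=P\,\re\Sigma(p)P$, where $P$ includes the projection on their spin direction. Define
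\begin{equation}
\omega=\sqrt{\frac\alpha{2\pi}},\quad T=\frac\pi{2\omega},\quad
M=e^{-T/2}=\exp\Big[-\frac\pi2\sqrt{\frac\pi{2\alpha}}\,\Big],\quad
\kappa=\frac{(1-\xi)(\pi^2-4)}{16}.
\end{equation}
For $p\le1$ put $t=\ln(1/p^2)$ and $\theta=\omega\min(t,T)$. For $p>1$ put $\theta=0$.

\medskip\noindent{\bf Theorem 2.} {\it Assume (\ref{H}).

{\rm(a)} Eq.~(\ref{gap}) has exactly one regular solution that is positive and invertible on $\ker a$. It obeys $e^{-1/2-1/(4\Lambda^2)}P\le\Delta\le CP$.

{\rm(b)} There is $\alpha_0>0$, depending only on $\Lambda$ and $\xi$, such that for $0<\alpha<\alpha_0$ and $0<m\le\omega^2M$ the solution of Theorem 1 satisfies $\|S\|\le C/M$ and
\begin{align}
N(p)&=M\big[e^{\kappa/2}\Delta\sin\theta+O(\omega)\big]\qquad(p\le1),\label{mass}\\
\int_{p\le1}\frac{d^2p}{(2\pi)^2}\,{\rm tr}\,S(p)&=\frac{M}{2\pi\omega}\big[e^{\kappa/2}\Delta+O(\omega)\big],\label{cond}
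\end{align}
where {\rm tr} is the Dirac trace. Weak limit points as $m\to0$ exist. Each of them solves the massless SDE and satisfies (\ref{mass}) and (\ref{cond}).}

\medskip
The left side of (\ref{cond}) has kernel $-\langle\overline\psi(y)\psi(x)\rangle$, restricted to $p\le1$. It vanishes for a chirally symmetric propagator, so the theorem establishes CSB.

\subsection{Solution of the zero mode equation}

For a photon with longitudinal momentum $l$, $l^2=e^{-t}$, define the positivity preserving maps
\begin{equation}
\cU_t=\int\frac{d^2q}\pi D(l^2+q^2)\Phi_q,\quad
\cV_t=\int\frac{d^2q}\pi\frac{l^2D(l^2+q^2)}{l^2+q^2}\Phi_q,\quad
\cW_t=\cU_t+c\cV_t .
\end{equation}
The last one preserves positivity because $c\ge-1/2$. From $\|\Phi_q\|\le1$ we get $\|\partial_t\cW_t\|\le C$, and $\|\cW_t\|\le C(1+t)$ for $t\ge0$. If $\|X\|\le C$ and $\|\Phi_qX-X\|\le C|q|$, then
\begin{equation}
\cU_tX=(t+\cL)X+O(e^{-t/2}),\quad \cV_tX=X+O(e^{-t/2}),\quad\partial_t\cV_tX=O(e^{-t/2}).\label{W}
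\end{equation}
The first relation follows from $\int_{l^2}^\infty D(u)du=t+\ln\Lambda^2-\gamma_E+O(l)$ and $\int d^2q\,|q|[D(q^2)-D(l^2+q^2)]=O(l)$. The other two follow because $l^2(l^2+q^2)^{-2}d^2q/\pi$ is a probability measure under which $(l^2+q^2)^{1/2}$ has mean $2l$.

Write $F(x)=2x\ln x$ and $\cL_t=\cU_t-t$ for $t\ge0$. We prove part (a) in four steps.

{\it Comparison.} Let $X,X'$ lie between $P/C$ and $CP$. We claim that, uniformly in $t$,
\begin{equation}
\|F(X)-\cL_tX\|,\ \|F(X')-\cL_tX'\|\le\epsilon\quad\Longrightarrow\quad X-X'=O(\epsilon).\label{comp}
\end{equation}
The function $G_L(x)=2\int_0^Lx\,dy/(x+y)$ is operator monotone, and
\begin{equation}
F(x)=2x\ln L-G_L(x)+O(1/L).\label{G}
\end{equation}
Let $\lambda$ be the least number with $X\le\lambda X'$. Then $Y=\lambda X'-X\ge0$ is not invertible, so some state has $\langle Y\rangle=0$. In this state $\langle\cL_tY\rangle\ge0$, and (\ref{G}) with $L\to\infty$ gives $\langle F(\lambda X')-F(X)\rangle\le0$. On the other hand,
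\[
F(\lambda X')-F(X)=\cL_tY+2\lambda\ln\lambda\;X'+O(\epsilon).
\]
Hence $\ln\lambda\le C\epsilon$. Exchanging $X$ and $X'$ proves (\ref{comp}).

{\it Existence at finite $t$.} By (\ref{E}) and (\ref{W}), the extreme spectral values $\ell_\pm$ of $\cL_tP$ are bounded uniformly in $t$. Put $\lambda_-=e^{\ell_-/2}$ and $\lambda_+=2e^{\ell_+/2}$, and take $L\ge\max(\lambda_+,2)$. The map
\[
X\mapsto[\cU_tX+G_L(X)]/(t+2\ln L)
\]
preserves order. It changes $\lambda P$ by a positive multiple of $\cL_tP+2\ln(1/L+1/\lambda)P$, so it raises $\lambda_-P$ and lowers $\lambda_+P$. The iterates of $\lambda_-P$ therefore increase strongly to a fixed point. By (\ref{G}) this point obeys $F(X)-\cL_tX=O(1/L)$. By (\ref{comp}) it converges in norm as $L\to\infty$ to a solution $\Delta_t$ of $F(\Delta_t)=\cL_t\Delta_t$, with $\lambda_-P\le\Delta_t\le\lambda_+P$.

{\it Regularity.} For $|h|\le1/2$, the operator $u_h=E_h(E_h^\dagger E_h)^{-1/2}$ is unitary on $\ker a$. Eq.~(\ref{E}) and the power series of the square root give $u_h-E_h=O(h^2)$ and $[u_h,E_q]=O(|h||q|)$. Since $\int d^2q\,D(q^2)|q|$ is finite, $u_h\Delta_tu_h^\dagger$ solves the equation for $\Delta_t$ up to $O(|h|)$. By (\ref{comp}) it differs from $\Delta_t$ by $O(|h|)$. So $\Delta_t$ is regular, uniformly in $t$. The same is true of $F(\Delta_t)$, because $F$ is holomorphic near the spectrum.

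{\it The limit.} For $t'\ge t$, (\ref{W}) shows that $\Delta_{t'}$ solves the equation for $\Delta_t$ up to $O(e^{-t/2})$. By (\ref{comp}), $\Delta_t$ converges in norm to a solution $\Delta$ of (\ref{gap}), and both $\Delta$ and $F(\Delta)$ are regular. Any other regular, positive, invertible solution also solves the equation for $\Delta_t$ with an error tending to zero, so it equals $\Delta$. Finally (\ref{E}) gives
\[
\lim_{t\to\infty}\ell_-\ge\int_0^1\frac{du}u\big[(1-u)e^{-u/\Lambda^2}-1\big]\ge-1-\frac1{2\Lambda^2},
\]
which is the lower bound in (a). $\square$

\subsection{Solution with inhomogeneous external magnetic field}

To prove part (b) we construct a nonempty closed set $\cT$ that is invariant under (\ref{iter}). By Theorem 1 it must contain the exact self energy.

Choose $\gamma_j=\sigma_j\otimes1$ and $\gamma_{2+j}=\sigma_3\otimes\tau_j$ for $j=1,2$, with Pauli matrices $\sigma,\tau$, and take $\gamma_5=\sigma_3\otimes\tau_3$. We consider norm continuous functions $\Sigma(p)$ that satisfy $\gamma_5\Sigma\gamma_5=\Sigma^\dagger$ and are covariant under rotations and reflections of $p$, which act on the $\tau$ factor. The iteration preserves these properties. Reflection in the axis $\hat p$ shows that $\Sigma(p)$ contains only the $\tau$ structures $1$ and $\tau\cdot\hat p$. The $\gamma_5$ condition then makes the diagonal $\sigma_3$ blocks of $\re\Sigma$ independent of $\tau$, and
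\begin{equation}
\Dsl=i\begin{pmatrix}\tau\cdot p&a^\dagger\\ a&-\tau\cdot p\end{pmatrix},\qquad
\im\Sigma=\begin{pmatrix}R\,\tau\cdot\hat p&r^\dagger\\ r&R'\,\tau\cdot\hat p\end{pmatrix}.\label{blocks}
\end{equation}
Here $R,R',r$ act on $L^2(\mathbb R^2)$ and depend on $|p|$. Continuity forces $R(0)=0$. The projector $P$ acts in the upper block.

{\it The set $\cT$.} The function
\[
f(\theta)=\Big(\frac{\pi^2}8+\frac12-\frac{\theta^2}2\Big)\cos\theta+\Big(\frac\theta2-\frac\pi4\Big)\sin\theta
\]
satisfies $f''+f=2\theta\sin\theta$, $f(\pi/2)=f'(\pi/2)=0$ and $c[1-f(0)]=\kappa$. With $X_\pm=e^{\kappa/2\pm K\omega}\Delta$, define the barriers
\begin{equation}
n_\pm(t)=X_\pm\sin\theta+\omega\big[F(X_\pm)\cos\theta+cf(\theta)X_\pm\big]\pm K\omega e^{-t/2}P .\label{bar}
\end{equation}
Put $n(t)=N(p)/M$ for $p\le1$. Then $\cT$ consists of those $\Sigma$ for which
\begin{gather}
\|\Sigma(p)\|\le K_1\omega^2,\qquad m\le\re\Sigma(p)\le K_1M,\qquad\|R(p)\|\le K_1\omega p,\label{T1}\\
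\|PR(p)P-c\omega\theta\,pP\|\le K_1\omega^2p,\label{T2}\\
\|n(t)-n(T)\|\le K_1\omega(1+|t-T|),\label{T3}\\
n_-(t)\le n(t)\le n_+(t).\label{T4}
\end{gather}
We choose first $K_1$ large, then $K$ large, and then $\omega$ small, with $K\omega\le1$ and $M\le\omega^2$. Constants $C_1$ may depend on $K_1$. Neither $C$ nor $C_1$ depends on $K$, $\omega$ or $m$. Note that (\ref{T4}) implies $\|n\|\le C$, and $n(t)\ge P/C$ for $t\ge T/2$.

The set $\cT$ is closed. To see that it is nonempty, let $n_0$ be (\ref{bar}) with $X_\pm$ replaced by $e^{\kappa/2}\Delta$ and with last term $C'\omega e^{-t/2}P$. A large fixed $C'$ makes $n_0\ge0$. For $K\ge2C'$ and small $\omega$,
\[
\pm(n_\pm-n_0)\ge K\omega\big(C^{-1}\sin\theta+\tfrac12e^{-t/2}-C\omega\big)P\ge\omega^2P .
\]
Hence $m+Mn_0+ic\omega\theta P\,\tau\cdot p$, continued as a constant for $p>1$, lies in $\cT$.

Now fix $\Sigma\in\cT$ and put $S=(\Dsl+\Sigma)^{-1}$. We show that $\Sigma^{\rm new}\in\cT$.

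{\it The propagator.} At longitudinal momentum $k$ set $\rho=k+M$ and $Z=1+c\omega\theta$. Let $S_0(k)=0$ for $k>1$, and for $k\le1$ let
\begin{equation}
S_0=P(N+iZ\tau\cdot k)^{-1}P=V-iU\tau\cdot\hat k,\quad
V=\frac N{N^2+Z^2k^2},\quad U=\frac{ZkP}{N^2+Z^2k^2}.
\end{equation}
By (\ref{T4}), $\|S_0\|\le C/\rho$ and $\|V\|\le CM/\rho^2$. We claim that
\begin{equation}
\|S(k)-S_0(k)\|\le C+C_1\omega^2/\rho .\label{res}
\end{equation}
For $k>1$ this follows from $-\Dsl^2\ge k^2$.

For $k\le1$ we cannot expand in $r$, which may be much larger than $\rho$. We use instead the projector $P'$ on $\ker(a+r)$. Since $\|r\|\le K_1\omega^2$, we have $(a+r)(a+r)^\dagger\ge1/4$. Thus $\|(1-P)P'\|\le\|r\|$ and $\|(1-P')P\|\le2\|r\|$. Consequently a unitary within $C_1\omega^2$ of the identity carries $P'$ to $P$.

Write $S^{-1}=\Dsl'+\Sigma'$, where $\Dsl'$ is $\Dsl$ with $a$ replaced by $a+r$. The operator $\Dsl'$ commutes with $P'$ and equals $i\tau\cdot k$ on its range. On the complement its inverse is bounded by $2$, so the complementary block of $S^{-1}$ has inverse bounded by $4$. By (\ref{blocks}) and (\ref{T1}), $P'\Sigma'$ and $\Sigma'P'$ are bounded by $\epsilon=K_1(M+\omega k)$, and
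\[
\epsilon^2\le C_1\omega^2\rho,\qquad \epsilon/\rho\le1+C_1\omega^2/\rho .
\]
The Schur complement on the range of $P'$ is therefore $i\tau\cdot k+P'\Sigma'P'+O(\epsilon^2)$. After the unitary rotation, (\ref{T2}) turns it into $N+iZ\tau\cdot k+O(C_1\omega^2\rho)$. Inverting gives $P'SP'=S_0+O(C_1\omega^2/\rho)$. The off-diagonal blocks of $S$ are $O(\epsilon/\rho)$, and the remaining block is $O(1+\epsilon^2/\rho)$. This proves (\ref{res}).

We have $\re S=S(\re\Sigma)S^\dagger$ and $V=S_0(\re\Sigma)S_0^\dagger$. So the error in the real part carries an extra factor $M$:
\begin{equation}
\|\re S-V\|\le C_1M\,(1+1/\rho+\omega^2/\rho^2).\label{resre}
\end{equation}

{\it Proof of (\ref{T1}).} Let $l=p-k$. Integrating $|D_{\mu\nu}|$ and its gradient over the transverse momentum gives at most $C\int_{l^2}^\infty D(u)du$ and $Ce^{-l^2/2\Lambda^2}/l$. The convolution of two radially decreasing functions is largest at $p=0$. Using also $\omega T=\pi/2$, we obtain the following bounds, uniformly in $p$:
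\begin{equation}
\begin{array}{l|ccc}
\text{if }\ \|X(k)\|\le&1&1/\rho&M/\rho^2\\\hline
\text{then }\ \|\eta(X)(p)\|\le&\ C\omega^2\ &\ C\omega^2\ &CM\\
\text{and }\ \|\partial_p\eta(X)(p)\|\le\ &C\omega^2&C\omega&C\omega^2
\end{array}\label{tab}
\end{equation}
With (\ref{res}), (\ref{resre}) and $R^{\rm new}(0)=0$, they give
\[
\|\Sigma^{\rm new}\|\le C\omega^2,\qquad m\le\re\Sigma^{\rm new}\le CM,\qquad \|R^{\rm new}\|\le C\omega p .
\]
This is (\ref{T1}) once $K_1\ge C$.

The same bounds show that $S-S_0$ contributes only $O(C_1\omega^2M)$ to $N^{\rm new}$, and only $O(\omega^2p)$ to $R^{\rm new}$. In $P\eta(S_0)P$ the matrices $\gamma_1,\gamma_2$ drop out, because they reverse $\sigma_3$. Using $\tau_j\tau_j=2$ and $\tau_j(\tau\cdot k)\tau_j=0$, we find
\begin{align}
N^{\rm new}(p)&=\omega^2\int_{k\le1}\frac{d^2k}\pi\,\cW_{-\ln l^2}V(k)+O(C_1\omega^2M),\label{Nnew}\\
PR^{\rm new}(p)P\;\tau\cdot\hat p&=-c\omega^2\int_{k\le1}\frac{d^2k}\pi\,(\tau\cdot\hat l)(\tau\cdot\hat k)(\tau\cdot\hat l)\,\cV_{-\ln l^2}U(k)+O(\omega^2p).\label{Rnew}
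\end{align}

{\it Proof of (\ref{T2}).} We make two replacements in (\ref{Rnew}). Each changes the integral by a function that vanishes at $p=0$, so it suffices to bound the gradient of the change.

First replace $U$ by $P/k$ for $k\ge M$ and by $0$ for $k<M$. The difference is $O(\omega/\rho+M/\rho^2)$, which costs $O(\omega^2p)$ by (\ref{tab}). Next replace $\cV P$ by $P$. By (\ref{W}), $(\tau\cdot\hat l)(\tau\cdot\hat k)(\tau\cdot\hat l)(\cV P-P)$ is Lipschitz in $l$, so this also costs $O(\omega^2p)$.

Identify $k$ with a complex number and take $p>0$. The coefficient of $\tau\cdot\hat p$ in the product of three matrices is the real part of $\bar k(k-p)/[|k|(\bar k-p)]$. Expanding in a geometric series shows that its angular average is $-\min(p,|k|)/\max(p,|k|)$. Hence
\[
PR^{\rm new}P=2c\omega^2\int_M^1dk\,\frac{\min(p,k)}{\max(p,k)}\,P+O(\omega^2p)=c\omega\theta\,pP+O(\omega^2p).
\]

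{\it Proof of (\ref{T3}).} In (\ref{Nnew}) replace $l^2$ by $\max(p^2,k^2)$. The error is at most $C\omega^2M\int d^2k\,k^{-2}\,|\ln[l^2/\max(p^2,k^2)]|$, and this integral is finite and independent of $p$. With $k^2=e^{-s}$ we get
\begin{equation}
n^{\rm new}(t)=\omega^2\int_0^\infty ds\,\cW_{\min(t,s)}\frac{n(s)}{Z(s)^2+n(s)^2e^{s-T}}+O(C_1\omega^2).\label{nnew}
\end{equation}
The norm of the fraction has integral $O(T)$. So the first term is Lipschitz in $t$ with constant $C\omega$, and (\ref{T3}) follows.

{\it Proof of (\ref{T4}).} The fraction in (\ref{nnew}) is not an operator monotone function of $n$, so the barriers cannot be inserted directly. We therefore exchange it for a monotone function with the same integrated effect. For $j=1,2$ define
\[
h_j(x,v)=\frac{x}{1+(xe^{v/2})^j},\qquad
\Psi_j[n](t)=\omega^2\int_0^\infty\frac{ds}{Z(s)^2}\,\cW_{\min(t,s)}\,h_j(n(s),s-T).
\]
The fraction in (\ref{nnew}) equals $Z^{-2}h_2(n,s-T-2\ln Z)$. Since $\ln Z=O(\omega)$ and $\|\partial_vh_2\|\le Ce^{-|v|}$, dropping the shift costs $O(\omega^3T)$. Thus $n^{\rm new}=\Psi_2[n]+O(C_1\omega^2)$.

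Let $e_j(x,v)=h_j(x,v)-x\,1_{v<0}$. As a function of $v$, $h_j/x$ is a Fermi function centered at $-2\ln x$. So for both values of $j$,
\[
\int_{-\infty}^\infty e_j(x,v)\,dv=-F(x).
\]
Moreover $e_j$ is holomorphic in $x$ and $O(e^{-|v|/2})$ on a complex neighborhood of $[1/C,C]$. By Cauchy's formula it is Lipschitz, with a constant of the same size, on hermitian operators with spectrum in that interval.

In the part of $\Psi_j[n]$ that contains $e_j$, replace $n(s)$ by $n(T)$, $Z$ by $1$, and $\cW_{\min(t,s)}$ by $\cW_{\min(t,T)}$. The region $s<T/2$ is exponentially small in $T$. By (\ref{T3}), the error from the rest is at most
\[
C_1\omega^2\int dv\,e^{-|v|/2}\big[(T+|v|)\,\omega\,(1+|v|)+|v|\big]\le C_1\omega^2 .
\]
Hence, for $j=1$ and $j=2$ alike,
\begin{equation}
\Psi_j[n](t)=\omega^2\int_0^T\frac{ds}{Z(s)^2}\,\cW_{\min(t,s)}n(s)-\omega^2\cW_{\min(t,T)}F(n(T))+O(C_1\omega^2).\label{sharp}
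\end{equation}
The same derivation applies to $n_\pm$.

The function $h_1=e^{-v/2}[1-(1+xe^{v/2})^{-1}]$ is operator monotone where $1+xe^{v/2}>0$. For small $\omega$ this region contains the spectra of $n$ and $n_\pm$. Therefore
\begin{equation}
\Psi_1[n_-]-C_1\omega^2P\le n^{\rm new}\le\Psi_1[n_+]+C_1\omega^2P .\label{sand}
\end{equation}

It remains to evaluate (\ref{sharp}) on the barriers. Let $\cK u(\theta)=\int_0^{\pi/2}\min(\theta,\theta')u(\theta')d\theta'$. Integration by parts gives $\cK[-u'']=u(\theta)-u(0)-\theta u'(\pi/2)$, so
\[
\cK\sin=\sin\theta,\qquad\cK\cos=\cos\theta-1+\theta,\qquad\cK[f-2\theta\sin\theta]=f(\theta)-f(0).
\]
We use (\ref{W}) for the regular operators $X=X_\pm$ and $F(X)$, together with $Z^{-2}=1-2c\omega\theta'+O(\omega^2)$ and $n_\pm(T)=X+O(M)$. The last term of (\ref{bar}) contributes only $O(K\omega^3)$ to the integral. Up to $O(C_1\omega^2+\omega e^{-t/2})$ we obtain
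\begin{align*}
\Psi_1[n_\pm]&\simeq X\,\cK\sin+\omega\big\{(c+\cL)X+F(X)\,\cK\cos+cX\,\cK[f-2\theta\sin\theta]-\theta F(X)\big\}\\
&=n_\pm\mp K\omega e^{-t/2}P+\omega\big[(\cL+\kappa)X-F(X)\big]\\
&=n_\pm\mp K\omega e^{-t/2}P\mp2K\omega^2X_\pm .
\end{align*}
The last step is Eq.~(\ref{gap}). Since $X_\pm\ge P/C$, for large $K$ the two final terms dominate both this error and the one in (\ref{sand}). This proves (\ref{T4}), so $\cT$ is invariant.

{\it End of the proof.} The exact self energy lies in $\cT$. Now $K_1$ and $K$ are fixed, so (\ref{T4}) gives (\ref{mass}), and (\ref{res}) gives $\|S\|\le C/M$. Since $\im S$ anticommutes with $\gamma_5$, it has no Dirac trace. By (\ref{resre}), the left side of (\ref{cond}) is
\[
\frac1{2\pi}\int_0^1dk^2\,V+O(M)=\frac M{2\pi}\int_0^Tn(s)\,ds+O(M),
\]
and (\ref{mass}) yields (\ref{cond}). All bounds are uniform in $m$ and survive weak limits. Theorem 1 then gives the statement for $m\to0$. $\square$

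\subsection{Solutions with constant and weakly modulated magnetic field}

We now restore dimensions. For constant $B$, $E_q$ is $e^{-q^2/4B}$ times a magnetic translation. For transverse momenta $k,q$,
\begin{equation}
E_kE_q=e^{\zeta}E_{k+q},\qquad\zeta=(k\cdot q+i\,k\times q)/2B .\label{alg}
\end{equation}
Thus $\Phi_qP=e^{-q^2/2B}P$, and (\ref{gap}) is solved by $\Delta=\Delta_0P$ with $\Delta_0^2=2Be^{-\gamma_E}/(1+2B/\Lambda^2)$. Taking $m_{\rm dyn}$ to be the value of $N(0)$, we obtain (\ref{GMS}) with
\begin{equation}
C_0=\sqrt{\frac{2e^{-\gamma_E}}{1+2B/\Lambda^2}}\;\exp\Big[\frac{(1-\xi)(\pi^2-4)}{32}\Big]\,\big[1+O(\sqrt\alpha)\big].
\end{equation}
In Feynman gauge with $B\ll\Lambda^2$, the limiting value is $\sqrt2\,e^{-\gamma_E/2}$.

Next add a small modulation $\delta B=\epsilon\,\partial^2\varphi$ with $\varphi=\cos kx$. To first order in $\epsilon$ we may compute with $\varphi=e^{ikx}$. The isometry
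\[
e^{-\epsilon\varphi}P(Pe^{-2\epsilon\varphi}P)^{-1/2}=P-\epsilon(1-P)\varphi P+O(\epsilon^2)
\]
identifies the old zero modes with the new ones. By (\ref{alg}), it changes $E_q$ by $-\epsilon E_{k+q}(2-e^\zeta-e^{\bar\zeta})$. The change of $\Phi_qP$, averaged over the direction of $q$, is then $-2\epsilon e^{-q^2/2B}[1-J_0(kq/B)]E_k$. So $\cL P$ changes by $-2\epsilon IE_k$, where
\[
I=\int_0^\infty dq^2\,D(q^2)e^{-q^2/2B}[1-J_0(kq/B)]=\int_0^{y/(1+2B/\Lambda^2)}\frac{1-e^{-u}}u\,du,\qquad y=\frac{k^2}{2B}.
\]
Eq.~(\ref{alg}) also gives $\cL E_k=(2\ln\Delta_0-I)E_k$. The linearization of (\ref{gap}) is therefore solved by $\Delta_0[P-2\epsilon IE_k/(2+I)]$. The full change of $E_q$ is analytic in $\epsilon$ and $O(|q|)$. Hence the residual is $O(\epsilon^2)$, and by (\ref{comp}) so is the error in $\Delta$.

The local condensate in the leading term of (\ref{cond}) is proportional to $\Delta(x,x)$. We have $E_k(x,x)=e^{-y}\varphi(x)P(x,x)$, and the isometry changes $P(x,x)$ by the relative amount $-2\epsilon(1-e^{-y})\varphi$. Adding the two effects gives, to first order,
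\begin{equation}
\frac{\delta\Delta(x,x)}{\Delta(x,x)}=\frac1y\Big[1-\frac{e^{-y}}{1+I/2}\Big]\frac{\delta B(x)}B .\label{resp}
\end{equation}
For $k^2\ll B\ll\Lambda^2$ the coefficient tends to $3/2$, as the constant field law $\Delta(x,x)\propto B^{3/2}$ requires. For $k^2\gg B$ it falls off as $2B/k^2$, so the condensate does not follow rapid variations of the field.

To conclude, positivity selects one covariant solution of the massive ladder SDE in any external field. For every magnetic field obeying (\ref{H}), however weak, its massless limits break chiral symmetry at all sufficiently small couplings. The nonzero critical coupling of the weak field trial solution in \cite{CZCW} therefore does not occur for these fields. At leading order the field enters only through Eq.~(\ref{gap}), and the gauge parameter only through the common factor $e^{\kappa/2}$.

These are statements about the ladder equation at fixed cutoff. In full QED, photon screening changes the exponent already for a constant field \cite{GMS99}. We have not estimated $\alpha_0$ numerically, and we have not shown that the massless limit point is unique, only that all limit points obey (\ref{mass}) and (\ref{cond}).

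\end{document}
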